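\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{mathptmx}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}{Question}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\def\N{\mathbb N}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\mm}{\mathbf m}
\newcommand{\ba}{\mathbf a}
\newcommand{\Folner}{F\o lner}

\begin{document}
\title[Mixed power averages]{Mixed power averages for amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U,V,W$ be commuting unitary representations of a countable amenable group. We show that
$$
\frac1{|F_n|}\sum_{g\in F_n}U_g^*V_gW_{g^2}
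$$
converges strongly* along every two-sided \Folner{} sequence. For such sequences this contains Luo's convergence theorems for antidiagonal and square averages, and it reaches the exact range of exponents. The averages of $\pi_1(g^{k_1})\cdots\pi_r(g^{k_r})$ converge for all commuting representations if and only if all $k_j$ lie in $[-1,2]$ or all lie in $[-2,1]$. For representations that generate a finite von Neumann algebra, the exact range is $|k_j|\leq3$. In particular, the solutions of $g^3=e$ have a density in every countable amenable group, whereas for each $k\geq4$ the solutions of $g^k=e$ need not. We also prove $L^2$ convergence of the averages of $T_gf_1\cdot T_{g^2}f_2$ for measure-preserving actions.
\end{abstract}

\maketitle

\section{Introduction}

Norm convergence of nonconventional ergodic averages is well understood when the transformations generate a nilpotent group. Host and Kra~\cite{HK} treated powers of one transformation, Tao~\cite{Tao} commuting transformations, and Walsh~\cite{Walsh} polynomial sequences in nilpotent groups. Zorin-Kranich~\cite{ZK} extended Walsh's theorem to averages over \Folner{} sets. For commuting actions of a general amenable group, the triangular averages converge by work of Bergelson, McCutcheon and Zhang~\cite{BMZ}, Austin~\cite{Austin} and Zorin-Kranich~\cite{ZK}.

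Outside the triangular setting, even averages of a single function are difficult, because $g\mapsto g^k$ need not be a homomorphism when $k\ne0,1$. Luo recently settled two basic cases, the first of which answers a question of Bergelson~\cite[Question~13]{Bergelson}. Representations $U,V$ are said to commute if $U_gV_h=V_hU_g$ for all $g,h$.

\begin{thm}[Luo {\cite[Theorems~1.1 and~1.2]{Luo}}]\label{thm:luo}
Let $U,V,W$ be unitary representations of a countable amenable group, with $U$ and $V$ commuting. The averages of $U_g^*V_g$ and the averages of $W_{g^2}$ converge strongly* along two-sided \Folner{} sequences, and weakly along left or right \Folner{} sequences.
\end{thm}

Bergelson and Rodr\'iguez-Mart\'in proved the convergence of square averages independently in the revised version of \cite{BRM}. They also showed that, for every $k\geq3$, the averages of $W_{g^k}$ can diverge along a two-sided sequence. All of these are instances of one problem.

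\begin{ques}\label{ques:main}
For which integers $k_1,\dots,k_r$ do the averages
\begin{equation}\label{eq:averages}
A_{F_n}=\frac1{|F_n|}\sum_{g\in F_n}\pi_1(g^{k_1})\cdots\pi_r(g^{k_r})
\end{equation}
converge for every countable amenable group, all pairwise commuting unitary representations $\pi_1,\dots,\pi_r$, and every two-sided \Folner{} sequence?
\end{ques}

Our main result is that the exponents $-1$, $1$ and $2$ may occur together.

\begin{thm}\label{thm:main}
Let $U,V,W$ be pairwise commuting unitary representations of a countable amenable group $G$. There is a selfadjoint contraction $D$ such that
$$
\frac1{|F_n|}\sum_{g\in F_n}U_g^*V_gW_{g^2}\longrightarrow D
\quad\text{strongly*}
$$
for every two-sided \Folner{} sequence $(F_n)$. The operator $D$ commutes with $U_hV_hW_h$ for all $h\in G$.
\end{thm}

Luo proves Theorem~\ref{thm:luo} by showing that the limits vanish outside the finite type~I parts of the algebras generated by the representations. This reduces the problem to compact groups. No such reduction exists for Theorem~\ref{thm:main}: the limit can have norm one when none of $U(G)''$, $V(G)''$, $W(G)''$ has a finite type~I summand (Example~\ref{ex:heisenberg}).

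No further exponent can be added, so Question~\ref{ques:main} has a complete answer.

\begin{thm}\label{thm:range}
For integers $k_1,\dots,k_r$, the following are equivalent.
\begin{enumerate}[\upshape(a)]
\item The averages \eqref{eq:averages} converge strongly* for every countable amenable group, all pairwise commuting unitary representations, and every two-sided \Folner{} sequence.
\item The same holds with weak convergence, for countable locally finite groups.
\item All $k_j$ lie in $\{-1,0,1,2\}$, or all lie in $\{-2,-1,0,1\}$.
\end{enumerate}
\end{thm}

The exponents $2$ and $-1$ differ by three. In the presence of a trace, Theorem~\ref{thm:main} therefore gives convergence of cube averages, although these diverge in general. Here too we obtain the exact range.

\begin{thm}\label{thm:finite}
If {\upshape(a)} and {\upshape(b)} in Theorem~\ref{thm:range} are restricted to representations that together generate a finite von Neumann algebra, then each is equivalent to $\max_j|k_j|\leq3$.
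\end{thm}

For the regular representation, this is a statement about equations in groups.

\begin{cor}\label{cor:density}
For $1\leq k\leq3$ and every countable amenable group, the limit
$$
\lim_{n\to\infty}\frac{|\{g\in F_n:g^k=e\}|}{|F_n|}
$$
exists and takes the same value for all left and right \Folner{} sequences. For every $k\geq4$, it fails to exist along some two-sided \Folner{} sequence in some countable locally finite group.
\end{cor}

When $k$ is not squarefree, the failure can also be deduced, by taking direct sums, from the finite groups constructed in \cite{Gap}. In those groups $g^k=e$ holds with probability arbitrarily close to, but less than, one. Our construction for $k\geq5$ includes the squarefree exponents. Related pathologies for balls and random walks in nonamenable groups appear in \cite{GG,GGO}.

The method also determines how far the Host--Kra theorem extends to amenable groups. We use $T_g$ for the Koopman operators of a probability-preserving action.

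\begin{thm}\label{thm:double}
For every probability-preserving action of a countable amenable group on a space $X$ and all $f_1,f_2\in L^\infty(X)$, the averages
$$
\frac1{|F_n|}\sum_{g\in F_n}T_gf_1\cdot T_{g^2}f_2
$$
converge in $L^2(X)$ along all two-sided \Folner{} sequences, to a common limit.
\end{thm}

The counterexample of \cite{BRM} shows that a third factor $T_{g^3}f_3$ cannot be added.

Two-sided sequences are needed for strong* convergence already in Theorem~\ref{thm:luo}; see \cite[Example~7.2]{Luo}. We do not know whether the averages in Theorem~\ref{thm:main} converge weakly along one-sided sequences, so that part of Theorem~\ref{thm:luo} is not extended here. Nor does our proof give a formula for $D$.

The proof of Theorem~\ref{thm:main} uses only Hilbert space geometry and invariant means, and is independent of Theorem~\ref{thm:luo}. As in Walsh's argument~\cite{Walsh}, we replace the given vector by a dual vector, which amounts to differentiating the word being averaged. Without nilpotence, repeated differentiation does not make the word trivial. We therefore keep each differencing variable under an invariant mean, where it may be conjugated by elements depending on $g$. Four differentiations with suitable conjugations then eliminate $g$. The substitutions were suggested by the Cauchy--Schwarz argument of Bhangale, Harsha and Roy~\cite{BHR} for three-term progressions in finite quasirandom groups, which builds on work of Peluse~\cite{Peluse}. The counterexamples for $k\geq5$ in Corollary~\ref{cor:density} use Agol's theorem~\cite{Agol}.

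Section~\ref{sec:prelim} introduces dual vectors. Sections~\ref{sec:mixed}, \ref{sec:cubes} and~\ref{sec:double} contain the convergence proofs. Section~\ref{sec:limits} shows that the ranges are exact, and Section~\ref{sec:example} gives the example mentioned above.

\section{Preliminaries}\label{sec:prelim}

Throughout, $G$ is a countable amenable group with identity $e$, and
$$
{}^xy=xyx^{-1},\qquad [x,y]=xyx^{-1}y^{-1}.
$$
Hilbert spaces are complex and may be nonseparable. Operators converge strongly* if both they and their adjoints converge strongly.

A sequence of nonempty finite sets $F_n\subseteq G$ is left \Folner{} if $|sF_n\triangle F_n|=o(|F_n|)$ for each $s\in G$. It is right \Folner{} if $(F_n^{-1})$ is left \Folner{}, and two-sided if it is both. More generally, an \emph{averaging sequence} is a sequence $(\mu_n)$ of finitely supported probability measures on $G$ with
$$
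\|\delta_s*\mu_n*\delta_t-\mu_n\|_1\longrightarrow0\qquad(s,t\in G).
$$
The uniform measures on a two-sided \Folner{} sequence are an example.

For a function $v$ from $G$ to a vector space, put $v(\mu)=\sum_g\mu(g)v(g)$. A bounded function $v:G\to\HH$ is \emph{convergent} if $v(\mu_n)$ converges in norm for every averaging sequence. Interlacing two sequences shows that the limit is then independent of the sequence.

Put $\Lambda=\N\times G$. By an \emph{invariant mean} we mean a state $m$ on $\ell^\infty(\Lambda)$ that is preserved by all maps $(n,a)\mapsto(n,sat)$ with $s,t\in G$. We write means as integrals.

For any mean $m$ on a set and any bounded function $f$ from that set to $\HH$, the vector $\int f\,dm$ is defined weakly. Integration commutes with bounded operators, and
$$
\Bigl\|\int f\,dm\Bigr\|^2\leq\int\|f\|^2\,dm.
$$
Let $L^2(m;\HH)$ be the Hilbert space obtained from the bounded functions, with the form $\int\langle f,f'\rangle\,dm$, by separation and completion. Integration extends to a contraction $L^2(m;\HH)\to\HH$.

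Invariant means $m_1,\dots,m_r$ define an \emph{iterated mean} $\mm$ on $\Lambda^r$ by
$$
\int f\,d\mm=\int\cdots\Bigl(\int f\,dm_1(n_1,a_1)\Bigr)\cdots dm_r(n_r,a_r).
$$
The order of integration matters, and we never change it. A \emph{triangular substitution} fixes every $n_i$ and replaces each $a_i$ by $s_ia_it_i$, where $s_i,t_i\in G$ may depend on $a_{i+1},\dots,a_r$. Such a substitution preserves $\mm$, as one sees by using the invariance of $m_1$, then of $m_2$, and so on.

Let $\Phi:G\to B(\KK,\HH)$ be a bounded family of operators between Hilbert spaces, and fix a dense subset $\KK_0\subseteq\KK$. A \emph{dual vector} for $\Phi$ is a vector
\begin{equation}\label{eq:dual}
\xi=\int\Phi(\gamma)^*\eta_n\,dm(n,\gamma),\qquad \eta_n=\Phi(\mu_n)\zeta,
\end{equation}
where $m$ is an invariant mean, $(\mu_n)$ is an averaging sequence, and $\zeta\in\KK_0$. The next lemma is a qualitative form of the decomposition used in \cite{Walsh}.

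\begin{lem}\label{lem:dual}
If $g\mapsto\Phi(g)\xi$ is convergent for every dual vector $\xi$, then it is convergent for every $\xi\in\KK$.
\end{lem}

\begin{proof}
The vectors for which the conclusion holds form a closed subspace $\mathcal C$. Let $\xi\perp\mathcal C$. For an averaging sequence $(\mu_n)$ and a free ultrafilter $\omega$ on $\N$,
$$
\int f\,dm=\lim_{n\to\omega}\sum_{\gamma\in G}\mu_n(\gamma)f(n,\gamma)
$$
is an invariant mean. Since $\xi$ is orthogonal to the corresponding vectors \eqref{eq:dual},
$$
\lim_{n\to\omega}\langle\Phi(\mu_n)\xi,\Phi(\mu_n)\zeta\rangle=0
\qquad(\zeta\in\KK_0).
$$
By boundedness and density, this also holds for $\zeta=\xi$. As $\omega$ is arbitrary, $\Phi(\mu_n)\xi\to0$. Hence $\xi\in\mathcal C$, and so $\xi=0$.
\end{proof}

\section{Mixed averages}\label{sec:mixed}

Fix pairwise commuting representations $U,V,W$ on $\HH$. They define the representation $\Pi(x,y,z)=U_xV_yW_z$ of $G^3$. For a map $w:G\times G^r\to G^3$ and an iterated mean $\mm$ on $\Lambda^r$, define contractions $\Phi_w(g):L^2(\mm;\HH)\to\HH$ by
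$$
\Phi_w(g)f=\int\Pi(w(g;\ba))f\,d\mm,\qquad \ba=(a_1,\dots,a_r).
$$
For $r=0$, the domain is $\HH$ and $\Phi_w(g)=\Pi(w(g))$.

Call $w$ \emph{good} if $g\mapsto\Phi_w(g)f$ is convergent for every iterated mean $\mm$ and every $f\in L^2(\mm;\HH)$. A map that does not depend on $g$ is good.

\begin{lem}\label{lem:step}
Consider maps $w:G\times G^r\to G^3$, $w':G\times G^{r+1}\to G^3$ and $c:G^{r+1}\to G^3$. Suppose that, for each $g\in G$, some triangular substitution in the variables $(\ba,\gamma)$ turns
$$
w(g;\ba)\,w(\gamma;\ba)^{-1}
$$
into the function $w'(g;\cdot)\,c(\cdot)$. If $w'$ is good, then $w$ is good.
\end{lem}

The substitution may depend on $g$, but $c$ may not.

\begin{proof}
Fix $\mm$, and take $\KK_0=\KK=L^2(\mm;\HH)$. For $\eta\in\HH$, the vector $\Phi_w(\gamma)^*\eta$ is the function $\Pi(w(\gamma;\ba))^{-1}\eta$. Let $\xi$ be a dual vector \eqref{eq:dual} for $\Phi_w$. Let $\mm'$ be the iterated mean on $\Lambda^{r+1}$ obtained from $\mm$ by adding $m$ as the outermost mean. Then
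$$
\begin{aligned}
\Phi_w(g)\xi
&=\int\Bigl(\int\Pi\bigl(w(g;\ba)w(\gamma;\ba)^{-1}\bigr)\eta_n\,d\mm\Bigr)dm(n,\gamma)\\
&=\int\Pi(w'(g;\cdot))\,\Pi(c(\cdot))\eta_n\,d\mm',
\end{aligned}
$$
because the substitution preserves $\mm'$ and fixes $n=n_{r+1}$. The function $f=\Pi(c(\cdot))\eta_n$ on $\Lambda^{r+1}$ is bounded and independent of $g$. Thus $\Phi_w(g)\xi=\Phi_{w'}(g)f$ is convergent, and Lemma~\ref{lem:dual} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove the theorem for all averaging sequences. Define
$$
\begin{aligned}
w_0(g)&=(g^{-1},\,g,\,g^2),\\
w_1(g;a)&=(g^{-1}ag,\,e,\,ga^{-1}g^{-1}),\\
w_2(g;a,b)&=\bigl(e,\,e,\,[\,{}^{g^2}a^{-1},{}^gb\,]\bigr),\\
w_3(g;a,b,u)&=\bigl(e,\,e,\,[\,{}^{gu^{-1}g^{-1}}a^{-1},b\,]\bigr),\\
w_4(g;a,b,u,v)&=(e,e,e).
\end{aligned}
$$
The variables $a,b,u,v$ are integrated in this order, with $a$ innermost. We check the hypothesis of Lemma~\ref{lem:step} for each pair $(w_i,w_{i+1})$.

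\emph{Step 1.} Replace $\gamma$ by $ag$. Then
$$
\begin{aligned}
w_0(g)\,w_0(ag)^{-1}&=(g^{-1}ag,\,a^{-1},\,ga^{-1}g^{-1}a^{-1})\\
&=w_1(g;a)\,(e,a^{-1},a^{-1}).
\end{aligned}
$$

\emph{Step 2.} Replace $(a,\gamma)$ by $({}^ga,\,gb)$. We have
$$
w_1(g;{}^ga)=(a,\,e,\,{}^{g^2}a^{-1}),\qquad
w_1(gb;{}^ga)=(b^{-1}ab,\,e,\,{}^{gbg}a^{-1}).
$$
Since $gbg=({}^gb)g^2$, the product $({}^{g^2}a^{-1})({}^{gbg}a)$ equals $[\,{}^{g^2}a^{-1},{}^gb\,]$. Hence
$$
w_1(g;{}^ga)\,w_1(gb;{}^ga)^{-1}=w_2(g;a,b)\,([a,b^{-1}],e,e).
$$

\emph{Step 3.} Replace $(a,b,\gamma)$ by $(a',b',ug)$, where
$$
a'=(gug)^{-1}a\,(gug),\qquad b'=g^{-1}bg.
$$
This is triangular, because $u$ is the outermost variable. The identities $g^2(gug)^{-1}=gu^{-1}g^{-1}$ and $(ug)^2(gug)^{-1}=u$ give
$$
w_2(g;a',b')=w_3(g;a,b,u),\qquad
w_2(ug;a',b')=\bigl(e,e,{}^u[a^{-1},b]\bigr).
$$
The second expression is independent of $g$, and we take its inverse as $c$.

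\emph{Step 4.} Replace $(a,b,u,\gamma)$ by $(a,b,g^{-1}ug,vg)$. Both
$$
\begin{aligned}
w_3(g;a,b,g^{-1}ug)&=\bigl(e,e,[\,{}^{u^{-1}}a^{-1},b\,]\bigr),\\
w_3(vg;a,b,g^{-1}ug)&=\bigl(e,e,[\,{}^{vu^{-1}v^{-1}}a^{-1},b\,]\bigr)
\end{aligned}
$$
are independent of $g$, so their quotient can be taken as $c$.

Since $w_4$ is good, so are $w_3,w_2,w_1$ and $w_0$. Thus, for $\Phi(g)=U_g^*V_gW_{g^2}$, the operators $\Phi(\mu_n)$ converge strongly to a contraction $D$ that does not depend on the averaging sequence.

Inversion and conjugation carry averaging sequences to averaging sequences. Since $\Phi(g)^*=\Phi(g^{-1})$, the adjoints $\Phi(\mu_n)^*$ also converge strongly to $D$, and $D=D^*$. For $\sigma_h=U_hV_hW_h$, the identity $\sigma_h\Phi(g)\sigma_h^*=\Phi(hgh^{-1})$ gives $\sigma_hD\sigma_h^*=D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}, sufficiency of {\upshape(c)}]
Suppose that all $k_j$ lie in $\{-1,0,1,2\}$. Let $U$, $V$ and $W$ be the pointwise products of those $\pi_j$ with $k_j=-1$, $1$ and $2$, respectively. These are pairwise commuting representations, so Theorem~\ref{thm:main} gives (a), along all averaging sequences. The other range follows by inversion. Clearly (a) implies (b).
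\end{proof}

\section{Cube averages}\label{sec:cubes}

We use one standard property of a finite von Neumann algebra: a positive element on which all normal tracial states vanish is zero.

\begin{proof}[Proof of Theorem~\ref{thm:finite}, sufficiency]
Suppose that $\pi_1,\dots,\pi_r$ generate a finite algebra $M$ and that $|k_j|\leq3$ for all $j$. Write
$$
k_j=p_j-q_j,\qquad p_j,q_j\in\{-1,0,1,2\}.
$$
Fix an averaging sequence $(\mu_n)$. Let $A_n$ be the $\mu_n$-average of $\prod_j\pi_j(g^{k_j})$, and let $Q\in M$ be a weak cluster point of $(A_n)$.

For a normal tracial state $\tau$, let $\widehat x$ denote the image of $x\in M$ in $L^2(M,\tau)$. The formulas
$$
\lambda_j(g)\widehat x=\widehat{\pi_j(g)x},\qquad
\rho_j(g)\widehat x=\widehat{x\pi_j(g)^*}
$$
define $2r$ pairwise commuting unitary representations, and
$$
\widehat A_n=\sum_g\mu_n(g)\prod_{j=1}^r\lambda_j(g^{p_j})\rho_j(g^{q_j})\,\widehat1.
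$$
By Section~\ref{sec:mixed}, $\widehat A_n$ converges in norm. The limit is $\widehat Q$, since $\tau$ is normal. Thus $B_n=A_n-Q$ satisfies
$$
\tau(B_n^*B_n)=\tau(B_nB_n^*)\longrightarrow0.
$$

We conclude as in \cite[Corollary~4.6]{Luo}. Any weak cluster point of $(B_n^*B_n)$ or of $(B_nB_n^*)$ is positive and is annihilated by every $\tau$, so it is zero. Both sequences therefore tend weakly to zero, which means that $A_n\to Q$ strongly*.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:density} for $k\leq3$]
Put $E=\{g:g^k=e\}$. The left regular representation $\lambda$ generates a finite algebra, and $1_E(g)=\langle\lambda(g^k)\delta_e,\delta_e\rangle$. By the preceding proof, $\mu_n(E)$ tends to the same number $d$ for all averaging sequences.

Let $(F_n)$ be right \Folner{}, and take any left \Folner{} sequence $(K_j)$. Choose $j(n)\to\infty$ so slowly that
$$
\max_{h\in K_{j(n)}}|F_nh\triangle F_n|=o(|F_n|).
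$$
Let $\mu_n$ be the law of $hg$, where $h$ and $g$ are independent and uniform in $K_{j(n)}$ and $F_n$. This is an averaging sequence. Since $hg\in E$ if and only if $gh\in E$,
$$
\frac{|F_n\cap E|}{|F_n|}=\mu_n(E)+o(1)\longrightarrow d.
$$
Left \Folner{} sequences follow by inversion, as $E=E^{-1}$.
\end{proof}

\section{Double averages}\label{sec:double}

\begin{proof}[Proof of Theorem~\ref{thm:double}]
Apply Lemma~\ref{lem:dual} to the operators $\Phi(g)f=T_gf_1\cdot T_{g^2}f$ on $L^2(X)$, with $\KK_0=L^\infty(X)$. A dual vector has the form
$$
\xi=\int T_{\gamma^{-1}}\overline{f_1}\cdot T_{\gamma^{-2}}\eta_n\,dm(n,\gamma),
\qquad\sup_n\|\eta_n\|_\infty<\infty.
$$
Replacing $\gamma$ by $ag$ gives
\begin{equation}\label{eq:double}
\Phi(g)\xi=T_g\int f_1\cdot T_{a^{-1}}\overline{f_1}\cdot T_{a^{-1}g^{-1}a^{-1}}\eta_n\,dm(n,a).
\end{equation}

Let $\mathcal A$ be the algebra of bounded functions $\Lambda\to L^\infty(X)$, and let $\mathcal L$ be the closure of its image in $L^2(m;L^2(X))$. Elements of $\mathcal A$ act boundedly on $\mathcal L$ by multiplication. The formulas
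$$
(R_gH)(n,a)=T_gH(n,ag),\qquad (S_gH)(n,a)=T_{a^{-1}ga}H(n,a)
$$
define actions of $G$ by $*$-automorphisms of $\mathcal A$, which extend to unitary representations on $\mathcal L$. They commute, since both $R_hS_gH$ and $S_gR_hH$ take the value $T_{a^{-1}gah}H(n,ah)$ at $(n,a)$. Also $\int R_gH\,dm=T_g\int H\,dm$. Put
$$
H_0(n,a)=T_{a^{-2}}\eta_n,\qquad H_1(n,a)=f_1\cdot T_{a^{-1}}\overline{f_1},
$$
and define bounded operators on $\mathcal L$ by $\Psi(g)H=R_g(H\cdot S_g^{-1}H_0)$. Then \eqref{eq:double} reads
$$
\Phi(g)\xi=\int\Psi(g)H_1\,dm.
$$
It suffices to show that $g\mapsto\Psi(g)H$ is convergent for every $H\in\mathcal L$.

Apply Lemma~\ref{lem:dual} to $\Psi$, with the image of $\mathcal A$ as dense subset. A dual vector is $\xi'=\int\Psi(\gamma)^*\theta_l\,dm'(l,\gamma)$, where $(\theta_l)$ is bounded in $\mathcal A$ and $\Psi(\gamma)^*\theta=R_\gamma^{-1}\theta\cdot S_\gamma^{-1}\overline{H_0}$. Replacing $\gamma$ by $bg$ gives
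$$
\Psi(g)\xi'=\int R_b^{-1}\theta_l\cdot S_g^{-1}R_g\bigl(H_0\cdot S_b^{-1}\overline{H_0}\bigr)\,dm'(l,b).
$$
Let $R$ and $S$ act pointwise on $L^2(m';\mathcal L)$, and let $J$ be the vector $(l,b)\mapsto H_0\cdot S_b^{-1}\overline{H_0}$ of that space. Then $\Psi(g)\xi'$ is the image of $S_g^{-1}R_gJ$ under a bounded operator independent of $g$. It is convergent by Section~\ref{sec:mixed}.
\end{proof}

\section{Limits of convergence}\label{sec:limits}

Each group in this section is an increasing union of finite groups $G_n$. For any elements $x_n$, the double cosets $G_nx_nG_n$ then form a two-sided \Folner{} sequence, as does any interlacing of two such sequences.

The divergence of higher power averages is due to Bergelson and Rodr\'iguez-Mart\'in~\cite{BRM}. We include a short proof of the form that we need.

\begin{prop}\label{prop:powers}
For each $k\geq3$, there is a unitary representation $\pi$ of a countable locally finite group such that the averages of $\pi(g^k)$ do not converge weakly along some two-sided \Folner{} sequence. It can be taken to be a Koopman representation.
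\end{prop}

\begin{proof}
Let $K$ be a group of permutations of a finite set $\Omega$. Extend its action to
$$
\Omega'=\Omega\sqcup(K\times\Omega\times\{1,2\})\sqcup(\Omega\times\{3,\dots,k-1\}),
$$
by left multiplication on the first coordinate of the second piece, and trivially on the third piece. Interpret $(y,k)$ as $y\in\Omega$. The partial map
$$
\begin{aligned}
y&\mapsto(e,y,1),& (w,y,1)&\mapsto(w^{-1},w^{-1}y,2),\\
(e,y,2)&\mapsto(y,3),& (y,j)&\mapsto(y,j+1)\quad(3\leq j<k)
\end{aligned}
$$
is injective, so it extends to a permutation $x$ of $\Omega'$. For $w\in K$ and $y\in\Omega$, the permutation $xw$ acts by
$$
y\mapsto(e,wy,1)\mapsto(w^{-1},y,2)\mapsto(y,3)\mapsto\cdots\mapsto(y,k)=y.
$$
Conjugating by $K$, we see that $g^k$ fixes $\Omega$ pointwise for every $g\in KxK$.

Now let $K$ and $x$ act on the first factor of $\Omega^+=\Omega'\times\Z/(k+1)\Z$, and let $z$ add $1$ in the second factor. For $g\in KzK$, the permutation $g^k$ has no fixed point. Identify $\Omega$ with $\Omega\times\{0\}$, and put $K^+=\langle K,x,z\rangle$.

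Iterate $(K,\Omega)\mapsto(K^+,\Omega^+)$, starting from a single point $o$. The union $G=\bigcup_nG_n$ acts on the union $\Omega_\infty$ of the sets. For the representation on $\ell^2(\Omega_\infty)$, the coefficient $\langle\pi(g^k)\delta_o,\delta_o\rangle$ equals $1$ on $G_nx_nG_n$ and $0$ on $G_nz_nG_n$. Finally, the coordinate functions embed $\pi$ in the Koopman representation on $\{\pm1\}^{\Omega_\infty}$ with the uniform product measure.
\end{proof}

For regular representations, we need $g^k=e$ to hold on a whole double coset. We use two published results.

First, consider a complex of groups over a finite connected complex of hyperbolic polygons, all of whose local developments have curvature at most $-1$. It is developable, and its simply connected development is CAT$(-1)$ \cite[Theorem~III.$\mathcal C$.4.17]{BH}. In particular, the local groups embed in the fundamental group.

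Second, a word-hyperbolic group that acts properly and cocompactly on a CAT$(0)$ cube complex is virtually special, and hence residually finite; see \cite[Theorem~1.1]{Agol} and \cite{HW}.

\begin{lem}\label{lem:pentagon}
For $k\geq5$, every finite group $K$ embeds in a finite group containing an element $x$ such that $g^k=e$ for all $g\in KxK$.
\end{lem}

\begin{proof}
We may assume that $K$ is nontrivial. Take copies $K_1,\dots,K_5$ of $K$, write $w_i$ for the copy of $w$ in $K_i$, and put
$$
\Gamma=\langle K_1*\cdots*K_5\mid w_5w_4w_3w_2w_1=e\ \ (w\in K)\rangle.
$$
We claim that $K_1$ embeds in $\Gamma$ and that $\Gamma$ is residually finite.

Start with a cycle with vertices $v_i$ and edges $\epsilon_i=v_iv_{i+1}$, indexed modulo $5$. For each $w\in K$, attach a regular right-angled hyperbolic pentagon $P_w$ along this cycle. Over the resulting complex, define a complex of groups with group $K_i$ at $v_i$ and trivial groups on edges and faces. Give the flag $v_i\subset\epsilon_i\subset P_w$ the twisting element $w_i$, and give the flag $v_i\subset\epsilon_{i-1}\subset P_w$ the twisting element $e$. The cocycle condition is vacuous in dimension two.

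The fundamental group is generated by the $K_i$ and one element $t$ coming from the cycle, with one relation $tw_5\cdots w_1=e$ for each face $P_w$. The face $P_e$ gives $t=e$, so this group is $\Gamma$.

In the local development at $v_i$, the link has vertex set $K\times\{\epsilon_{i-1},\epsilon_i\}$. For each pair $h,w\in K$, it has one edge, of length $\pi/2$, joining $(h,\epsilon_{i-1})$ to $(hw^{-1},\epsilon_i)$. It is therefore a complete bipartite graph, and its cycles have length at least $2\pi$. Along the edges of the complex, the local model consists of hyperbolic half-planes glued along their boundaries. Thus all local developments have curvature at most $-1$.

It follows that $K_1$ embeds in $\Gamma$, and that $\Gamma$ acts properly and cocompactly on a CAT$(-1)$ complex of pentagons. (These are complexes of the kind studied by Bourdon~\cite{Bourdon}.) In particular, $\Gamma$ is word-hyperbolic. Divide each pentagon into five squares by joining its center to the midpoints of its sides. The links in the resulting square complex are complete bipartite graphs and $5$-cycles. This complex is simply connected, so it is CAT$(0)$ when the squares are made Euclidean. Hence $\Gamma$ is residually finite, proving the claim.

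Choose a finite quotient $L$ of $\Gamma$ in which $K_1$ embeds. Form $L^k\rtimes\langle x\rangle$, where $x$ has order $k$ and
$$
x(l_1,\dots,l_k)x^{-1}=(l_2,\dots,l_k,l_1).
$$
Embed $K$ by $w\mapsto(w_5,w_4,w_3,w_2,w_1,e,\dots,e)$. Each coordinate of
$$
(wx)^k=w\cdot{}^xw\cdots{}^{x^{k-1}}w
$$
is a cyclic rotation of $w_5\cdots w_1$, and so is trivial. Every element of $KxK$ is conjugate to some $wx$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:density} for $k\geq4$]
Suppose first that $k\geq5$. Starting from the trivial group, let $G_n'\supseteq G_n$ and $x_n\in G_n'$ be given by Lemma~\ref{lem:pentagon}. Put $G_{n+1}=G_n'\times\langle z_n\rangle$, with $z_n$ of order $k+1$. In $G=\bigcup_nG_n$, the equation $g^k=e$ holds everywhere on $G_nx_nG_n$ and nowhere on $G_nz_nG_n$.

For $k=4$ we use a direct construction; compare \cite{Gap}. Let $E$ be the $\F_2$-vector space with basis $t_1,t_2,\dots$, and let $E_n$ be the span of $t_1,\dots,t_n$. Define $\varphi:E\to\F_2$ by $\varphi(0)=0$ and $\varphi=n\bmod2$ on $E_n\setminus E_{n-1}$. Let $B$ be generated by a central element $z$ and elements $b_u$, $u\in E$, subject to
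$$
z^2=b_u^2=e,\qquad[b_u,b_v]=z^{\varphi(u+v)}.
$$
Then $B/\langle z\rangle$ is an $\F_2$-vector space with basis $(b_u)$. Also $z\ne e$. Indeed, after linearly ordering $E$, the relations hold in the central extension of $\bigoplus_E\F_2$ by $\F_2$ with bilinear cocycle $(x,y)\mapsto\sum_{u<v}\varphi(u+v)x_uy_v$.

Let $t\in E$ act on $B$ by $b_u\mapsto b_{u+t}$, fixing $z$. The group $G=B\rtimes E$ is the union of the finite groups $G_n=\langle z,b_u:u\in E_n\rangle\rtimes E_n$. Write $g=bt$, where $t\in E$ and $b\equiv\prod_{u\in S}b_u$ modulo $\langle z\rangle$. Since $b^2=({}^tb)^2\in\langle z\rangle$,
$$
g^4=(b\cdot{}^tb)^2=[b,{}^tb]
=z^{\sum_{u,v\in S}\varphi(u+v+t)}=z^{|S|\varphi(t)}.
$$
In the last step, the terms with $u\ne v$ cancel in pairs.

On $F_n=G_{n-1}t_nG_{n-1}$ we have $\varphi(t)=n\bmod2$. Left multiplication by $b_0$ preserves $F_n$ and changes the parity of $|S|$. The proportion of solutions of $g^4=e$ in $F_n$ is therefore $1$ for even $n$ and $1/2$ for odd $n$.
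\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:range} and~\ref{thm:finite}, necessity]
Representations that are not specified below are taken to be trivial. Inversion allows us to change the signs of all exponents at once.

If (c) in Theorem~\ref{thm:range} fails, then either some $|k_j|\geq3$, or both $2$ and $-2$ occur. In the first case, Proposition~\ref{prop:powers} contradicts (b). In the second, use the left and right regular representations $\lambda(g)\delta_x=\delta_{gx}$ and $\rho(g)\delta_x=\delta_{xg^{-1}}$. They commute, and
$$
\langle\lambda(g^2)\rho(g^{-2})\delta_e,\delta_e\rangle=1_{\{g^4=e\}}.
$$
The case $k=4$ of Corollary~\ref{cor:density} then contradicts (b).

For Theorem~\ref{thm:finite}, suppose that $|k_j|\geq4$, and take $\pi_j=\lambda$. It generates a finite algebra, and $\langle\lambda(g^{k_j})\delta_e,\delta_e\rangle=1_{\{g^{k_j}=e\}}$. Corollary~\ref{cor:density} again gives divergence.
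\end{proof}

\section{An example}\label{sec:example}

\begin{exam}\label{ex:heisenberg}
The limit in Theorem~\ref{thm:main} can fix a unit vector even though none of $U(G)''$, $V(G)''$, $W(G)''$ has a finite type~I summand.
\end{exam}

\begin{proof}
Let $H=\F_5^2\times\F_5$ be the Heisenberg group, with product
$$
(v,s)(v',s')=(v+v',\,s+s'+\det(v,v')).
$$
For $c\ne0$ in $\F_5$, let $\rho_c$ be its irreducible five-dimensional representation with central character $s\mapsto\exp(2\pi ics/5)$. The character of $\rho_c$ vanishes off the center. Put
$$
\theta(h)=\rho_1(h^{-1})\otimes\rho_3(h)\otimes\rho_{-1}(h^2).
$$
We have $(v,s)^k=(kv,ks)$. The pairs $(c,k)=(1,-1),(3,1),(-1,2)$ satisfy $\sum ck=0$ and $\sum ck^2=0$. By the first identity, $\theta(v,s)$ is independent of $s$. By the second, it is a representation of $\F_5^2$. Its character is supported at zero, so it fixes a unit vector $\xi_0$.

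Let $G=\bigoplus_\N H$ act on the infinite tensor product of copies of $(\C^5)^{\otimes3}$ with reference vector $\xi_0$. The three tensor positions give commuting representations $U,V,W$, and every $U_g^*V_gW_{g^2}$ fixes $\xi_0^{\otimes\infty}$. Each of the three algebras contains a unital copy of $M_{5^n}(\C)$ for every $n$, so none has a finite type~I summand.
\end{proof}

\end{document}
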